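\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp matrix weighted estimates]{Sharp matrix weighted estimates for fractional integrals and commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<q<\infty$ we characterize the pairs of matrix weights for which the fractional integral maps $L^p$ to $L^q$. It follows that the sharp $A_{p,q}$ bound of Lacey, Moen, P\'erez and Torres holds for matrix weights, with the scalar exponent and with a constant independent of the size of the matrices. The same is proved for commutators and for the Sobolev inequality. Conjugation by a triangular matrix turns the characterization into one for iterated commutators with arbitrary scalar weights. It also yields the sharp matrix $A_p$ exponent for commutators of singular integrals, which is $5/2$ when $p=2$.
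\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<d$ and let $1<p<q<\infty$ satisfy $\frac1p-\frac1q=\frac\alpha d$. A positive function $w$ on $\R^d$ is an $A_{p,q}$ weight when
\[
[w]_{A_{p,q}}=\sup_Q\Big(\frac1{|Q|}\int_Qw^q\Big)\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{q/p'}<\infty .
\]
B. Muckenhoupt and R. Wheeden \cite{MW} showed that this condition governs the fractional integral $I_\alpha f(x)=\int|x-y|^{\alpha-d}f(y)\,dy$. The optimal form of their theorem,
\begin{equation}\label{eq:LMPT}
\|wI_\alpha f\|_{q}\le c\,[w]_{A_{p,q}}^{(1-\frac\alpha d)\max\{1,\frac{p'}q\}}\|wf\|_{p},
\end{equation}
is due to M. Lacey, K. Moen, C. P\'erez and R. Torres \cite{LMPT}. By a truncation argument they also obtained the weighted Sobolev inequality with the power $1-\frac1d$. Sharp bounds for commutators can be found in \cite{CM,AMR}. The problem with two arbitrary weights was solved by E. Sawyer \cite{S} in terms of testing conditions. For $p<q$, M. Gabidzashvili and V. Kokilashvili solved it in terms of two Muckenhoupt conditions with tails (see \cite{KK}).

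Experience with singular integrals suggests that such results should deteriorate for matrix weights. F. Nazarov, S. Petermichl, S. Treil and A. Volberg \cite{NPTV} for $p=2$, and D. Cruz-Uribe, J. Isralowitz and K. Moen \cite{CIM} in general, bounded Calder\'on--Zygmund operators by the power $1+\frac1{p(p-1)}$ of the matrix $A_p$ constant. This exceeds the scalar power. It was shown to be optimal by K. Domelevo, S. Petermichl, S. Treil and A. Volberg \cite{DPTV} for $p=2$, and by Y. Jiao, X. Quan, L. Wu and G. Xie \cite{JQWX} for every $p$; see also \cite{BYY}. Moreover, for a fixed Treil--Volberg characteristic the norm of the Hilbert transform can grow with the size of the matrices \cite{GPTV}.

For fractional integrals, J. Isralowitz and K. Moen \cite{IM} introduced the matrix $A_{p,q}$ class and proved \eqref{eq:LMPT} with the larger exponent
\[
\Big(1-\frac\alpha d\Big)\frac{p'}q+\frac1{q'}
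\]
and a constant depending on the size of the matrices. Sufficient bump conditions for two matrix weights were given in \cite{CIM}. Recently D. Cruz-Uribe, A. Laukkarinen and K. Moen \cite{CLM} developed convex body domination for fractional operators and derived matrix weighted inequalities from it. To the best of our knowledge, neither the optimal exponent nor a characterization for two matrix weights was known. We solve both problems for $p<q$, and we find that neither of the two losses described above occurs.

Our starting point is the work of J. Isralowitz, S. Pott and I. P. Rivera-R\'ios \cite{IPR}, where scalar exponents are recovered on $L^p$ for matrix weights in $A_r$, $r<p$. We use two of its ideas. The first is to freeze a vector $e$ and to apply the sharp reverse H\"older inequality to the scalar weight determined by $e$, on one side of the operator only. The second is that conjugating an operator by
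\[
\Phi=\begin{pmatrix}1&b\\0&1\end{pmatrix}
\]
produces its commutator with $b$ in the corner (see \cite{GPTV,IPT} for related uses of this matrix). To make the first idea applicable we reduce $I_\alpha$ to two families of operators of finite rank, each of which needs the reverse H\"older inequality on one side only. The reduction adapts the halving argument of M. Christ and A. Kiselev \cite{CK} to dyadic cubes.

The second idea also gives a result for scalar weights. Two weight bounds for commutators from $L^p$ to $L^q$ have been studied under bump conditions \cite{CM}, or for weights in Muckenhoupt classes \cite{AMR,HOS,LLO}. We characterize them for $p<q$, for any number of symbols, assuming nothing beyond local integrability.

\section{Main Results}\label{sec:MR}

A matrix weight is a measurable function $W:\R^d\to\C^{n\times n}$ which is positive definite a.e. Weights act as multipliers, and scalar operators act on $\C^n$ valued functions componentwise. Cubes have sides parallel to the axes. We write $x_Q$ for the center of $Q$, $\ell(Q)$ for its side length and $\langle f\rangle_Q$ for the average of $f$. We let $\|S\|_{p\to q}$ be the supremum of $\|Sf\|_q/\|f\|_p$ over bounded $f\neq0$ with compact support.

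\begin{defn}
Let $1\le p\le q<\infty$. A matrix weight $W\in L^q_{loc}$ with $W^{-1}\in L^{p'}_{loc}$ belongs to $A_{p,q}$ if, for all cubes $Q$ and all $F$ with $WF\in L^p(Q;\C^n)$,
\begin{equation}\label{eq:def}
\Big\|\chi_QW\int_QF\Big\|_q\le C^{\frac1q}|Q|^{\frac1q+\frac1{p'}}\|\chi_QWF\|_p .
\end{equation}
The least such $C$ is denoted by $[W]_{A_{p,q}}$.
\end{defn}

For $n=1$ this is the usual constant. For $p>1$, Lemma \ref{lem:rank} below shows that it is at most
\[
\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\|W(x)W^{-1}(y)\|^{p'}dy\Big)^{q/p'}dx,
\]
which is the constant of \cite{IM}, and that the two are comparable for fixed $n$. In particular $[W]_{A_{p,p}}$ is comparable to the matrix $A_p$ constant of $W^p$. We also put
\[
(W)_q=\sup_{e\ne0}\big[|We|^q\big]_{A_\infty},\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\]
where $M$ is the Hardy--Littlewood maximal operator. Iterated commutators are defined by $T_b^0=T$ and $T^m_b=[b,T_b^{m-1}]$. Functions in $BMO$ are taken to be real valued.

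\begin{thm}\label{thm:frac}
Let $0<\alpha<d$, $1<p<q<\infty$, $\frac1p-\frac1q=\frac\alpha d$ and $W\in A_{p,q}$. Then
\begin{equation}\label{eq:main}
\begin{split}
\|WI_\alpha W^{-1}\|_{p\to q}&\le c_{d,p,q}[W]_{A_{p,q}}^{\frac1q}\Big((W)_q^{\frac1{p'}}+(W^{-1})_{p'}^{\frac1q}\Big)\\
&\le c_{d,p,q}[W]_{A_{p,q}}^{(1-\frac\alpha d)\max\{1,\frac{p'}q\}}.
\end{split}
\end{equation}
If $b\in BMO$ and $m\ge1$, then
\begin{equation}\label{eq:maincomm}
\|W(I_\alpha)_b^mW^{-1}\|_{p\to q}\le c_{d,p,q,m}\|b\|_{BMO}^m[W]_{A_{p,q}}^{(m+1-\frac\alpha d)\max\{1,\frac{p'}q\}}.
\end{equation}
The constants do not depend on $n$, and the final powers of $[W]_{A_{p,q}}$ cannot be lowered.
\end{thm}

When $p'>q$, the Sobolev inequality that follows from \eqref{eq:main} is weaker than the scalar one, and the truncation argument of \cite{LMPT} is not available for matrix weights. The scalar exponent is nevertheless correct, including at $p=1$.

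\begin{thm}\label{thm:sob}
Let $d\ge2$, $1\le p<d$, $\frac1q=\frac1p-\frac1d$ and $W\in A_{p,q}$. For every $f\in C_c^1(\R^d;\C^n)$,
\[
\|Wf\|_q\le c_{d,p}[W]_{A_{p,q}}^{\frac1q}(W)_q^{\frac1{p'}}\sum_{j=1}^d\|W\partial_jf\|_p
\le c_{d,p}[W]_{A_{p,q}}^{1-\frac1d}\sum_{j=1}^d\|W\partial_jf\|_p .
\]
The constants do not depend on $n$, and the power $1-\frac1d$ cannot be lowered.
\end{thm}

Our third result determines the exponent for commutators in the remaining case $p=q$. There it is strictly larger than the scalar exponent $(m+1)\max\{1,\frac1{p-1}\}$ of \cite{CPP}.

\begin{thm}\label{thm:diag}
Let $1<p<\infty$, $m\ge0$ and
\[
\gamma=1+\frac1{p(p-1)}+m\max\Big\{1,\frac1{p-1}\Big\}.
\]
If $T$ is a Calder\'on--Zygmund operator, $b\in BMO$ and $W\in A_{p,p}$, then
\[
\|WT_b^mW^{-1}\|_{p\to p}\le c_{n,d,p,m,T}\|b\|_{BMO}^m[W]_{A_{p,p}}^{\gamma}.
\]
Conversely, for every large $t$ there are a $2\times2$ weight $W$ on $\R$ with $[W]_{A_{p,p}}\le t$ and a function $b$ with $\|b\|_{BMO}\le1$ such that the Hilbert transform $H$ satisfies $\|WH_b^mW^{-1}\|_{p\to p}\ge c_{p,m}t^\gamma$.
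\end{thm}

The new part of Theorem \ref{thm:diag} is the lower bound for $m\ge1$. The case $m=0$ is contained in \cite{CIM,DPTV,JQWX}, and the upper bound follows from it by a standard argument.

Section \ref{sec:two} contains the two weight characterizations, Theorems \ref{thm:two} and \ref{thm:comm}. In Section \ref{sec:RH} we draw some consequences of the reverse H\"older inequality. Theorems \ref{thm:frac}, \ref{thm:sob} and \ref{thm:diag} are proved in Section \ref{sec:proofs}.

\section{Two weight characterizations for fractional integrals and commutators}\label{sec:two}

In this section $0\le\alpha<d$ and $1<p<q<\infty$ are unrelated. Let $K$ be smooth and nowhere zero on $\R^d\setminus\{0\}$, and homogeneous of degree $\alpha-d$. If $\alpha=0$ we also require mean zero on the unit sphere. Let $T$ be convolution with $K$, taken as a principal value if $\alpha=0$. This includes $I_\alpha$ and the Hilbert and Beurling transforms. If $h\in L^1$ has compact support, the truncated integrals converge to $Th$ a.e.

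For a cube $Q$ we define
\[
\tau_Q(y)=|y-x_Q|^{\alpha-d}\chi_{\R^d\setminus3Q}(y),\qquad
\cH_Qh=\chi_Q\int\tau_Qh,\qquad \cH_Q^*h=\tau_Q\int_Qh .
\]

\begin{thm}\label{thm:two}
Let $U\in L^q_{loc}$ and $V\in L^{p'}_{loc}$ be $n\times n$ matrix functions, not necessarily invertible or self-adjoint, and let
\[
\mathcal A=\sup_Q\|U\cH_QV\|_{p\to q}+\sup_Q\|U\cH_Q^*V\|_{p\to q}.
\]
Then, with positive constants that depend only on $d$ and $K$,
\[
c\,\mathcal A\le\|UTV\|_{p\to q}\le\frac{C}{1-2^{\frac1q-\frac1p}}\,\mathcal A .
\]
\end{thm}

For fixed $n$, Lemma \ref{lem:rank} expresses $\mathcal A$ through explicit integrals of $\|U(x)V(y)\|$. We write them out in the case of commutators.

\begin{thm}\label{thm:comm}
Let $m\ge0$, and let $u,v\ge0$ and $b_1,\dots,b_m$ be measurable scalar functions with $u\prod_i(1+|b_i|)\in L^q_{loc}$ and $v\prod_i(1+|b_i|)\in L^{p'}_{loc}$. Put
\[
T_{\mathbf b}=[b_m,\dots[b_1,T]\dots],\qquad k(x,y)=u(x)v(y)\prod_{i=1}^m|b_i(x)-b_i(y)| .
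\]
Then, with constants that depend only on $d,K,m,p,q$,
\[
\begin{split}
\|uT_{\mathbf b}v\|_{p\to q}\simeq{}&\sup_Q\Big(\int\Big(\int_Qk(x,y)^qdx\Big)^{\frac{p'}q}\tau_Q(y)^{p'}dy\Big)^{\frac1{p'}}\\
&+\sup_Q\Big(\int\Big(\int_Qk(x,y)^{p'}dy\Big)^{\frac q{p'}}\tau_Q(x)^{q}dx\Big)^{\frac1q}.
\end{split}
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:two}}

The strict inequality $p<q$ enters through the following lemma, which is modelled on \cite{CK}.

\begin{lem}\label{lem:half}
Let $R$ be a cube and let $S:L^p(R;\C^n)\to L^q(R;\C^n)$ be linear and bounded. Suppose that $\chi_PS\chi_{R\setminus P}$ and $\chi_{R\setminus P}S\chi_P$ have norm at most $B$ for every dyadic subcube $P$ of $R$. Then
\[
\|S\|\le\frac{2^d+1}{1-2^{\frac1q-\frac1p}}\,B .
\]
\end{lem}

\begin{proof}
Let $\|f\|_p=1$ and $d\nu=|f|^pdx$. The dyadic subcubes with $\nu$-measure greater than $\frac12$ form a chain, which is finite because $\nu$ is absolutely continuous. Let $P$ be its smallest member. The set $E_0=R\setminus P$ and the children $E_1,\dots,E_{2^d}$ of $P$ partition $R$, and $\nu(E_i)\le\frac12$ for every $i$. Write
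\[
Sf=\sum_i\chi_{E_i}S(\chi_{E_i}f)+\sum_i\chi_{E_i}S(\chi_{R\setminus E_i}f).
\]
The terms of the first sum have disjoint supports, so its norm is at most
\[
\|S\|\Big(\sum_i\nu(E_i)^{\frac qp}\Big)^{\frac1q}\le2^{\frac1q-\frac1p}\|S\| .
\]
Each term of the second sum has norm at most $B$. We take the supremum over $f$ and absorb the first term.
\end{proof}

We also need the usual separation of variables by Fourier series.

\begin{lem}\label{lem:sep}
Let $Q$ be a cube and let $L$ be a bounded scalar kernel supported in $Q\times E$. Let $\theta$ be measurable on $2Q\times E$ and smooth in $x$, with $|\partial_x^\beta\theta(x,y)|\le B\ell(Q)^{-|\beta|}$ for $|\beta|\le d+1$. If $S$ and $S_\theta$ are the operators with kernels $L$ and $\theta L$, then
\[
\|US_\theta V\|_{p\to q}\le c_dB\|USV\|_{p\to q}.
\]
The same holds with the roles of $x$ and $y$ interchanged.
\end{lem}

\begin{proof}
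Multiply $\theta(\cdot,y)$ by a smooth cutoff which equals $1$ on $Q$ and is supported in the interior of $2Q$, and expand in Fourier series on $2Q$. On $Q\times E$ this gives $\theta(x,y)=\sum_{k\in\mathbb Z^d}e_k(x)\psi_k(y)$, with $|e_k|=1$ and $|\psi_k|\le c_dB(1+|k|)^{-d-1}$. Scalar functions commute with $U$ and $V$, so $US_\theta Vf=\sum_ke_k\,USV(\psi_kf)$. The triangle inequality finishes the proof.
\end{proof}

\subsubsection{The lower bound}
If $x\in2Q$ and $y\notin3Q$, then $|x-y|\simeq|y-x_Q|\gtrsim\ell(Q)$. Since $1/K$ is smooth and homogeneous of degree $d-\alpha$, Lemma \ref{lem:sep} applies with $E=\R^d\setminus3Q$ and
\[
L(x,y)=\chi_Q(x)K(x-y)\chi_E(y),\qquad\theta(x,y)=\frac{\tau_Q(y)}{K(x-y)}.
\]
Hence $\|U\cH_QV\|_{p\to q}\le C\|UTV\|_{p\to q}$. Interchanging the variables gives the same bound for $\cH_Q^*$.

\subsubsection{The upper bound}
For $t\in\{0,\frac13,\frac23\}^d$ consider the dyadic grid
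\[
\D^t=\big\{2^j\big([0,1)^d+k+(-1)^jt\big):j\in\mathbb Z,\ k\in\mathbb Z^d\big\}.
\]
The centers of the cubes of side $2^j$ in these $3^d$ grids run exactly once through a translate of $\frac{2^j}3\mathbb Z^d$. Choose a smooth $\eta$ supported in $[-\frac13,\frac13]^d$ with $\sum_{k\in\mathbb Z^d}\eta(x-\frac k3)=1$. Choose also a smooth $\varphi$ supported in $[\frac1{32},\frac18]$ with $\sum_j\varphi(2^{-j}r)=1$ for $r>0$. Put
\[
K_Q(x,y)=K(x-y)\,\varphi\Big(\frac{|x-y|}{\ell(Q)}\Big)\,\eta\Big(\frac{x-x_Q}{\ell(Q)}\Big).
\]
Since $\frac13+\frac18<\frac12$, this kernel is supported in $Q\times Q$. Moreover,
\begin{equation}\label{eq:dec}
K(x-y)\sum_{|j|\le J}\varphi(2^{-j}|x-y|)=\sum_t\sum_{\substack{R\in\D^t\\ \ell(R)=2^J}}L_R(x,y),\qquad
L_R=\sum_{\substack{Q\in\D^t,\ Q\subseteq R\\ \ell(Q)\ge2^{-J}}}K_Q .
\end{equation}

Fix $t$ and $R$, and let $S_R$ be the operator with kernel $U(x)L_R(x,y)V(y)$. It is bounded from $L^p(R;\C^n)$ to $L^q(R;\C^n)$, because $L_R$ is bounded, $U\in L^q(R)$ and $V\in L^{p'}(R)$. We check the hypothesis of Lemma \ref{lem:half}.

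Let $P$ be a dyadic subcube of $R$. If exactly one of $x,y$ lies in $P$, every cube of $\D^t$ containing both points strictly contains $P$. At such pairs $L_R$ therefore agrees with
\[
L=\sum_{\substack{P\subsetneq Q\subseteq R\\ \ell(Q)\ge2^{-J}}}K_Q .
\]
The function $L$ is smooth on $\R^{2d}$ and vanishes for $|x-y|<\ell(P)/16$. Each point lies in the support of at most three of its terms, so
\[
|\partial_x^\beta L(x,y)|+|\partial_y^\beta L(x,y)|\le C|x-y|^{\alpha-d-|\beta|},\qquad|\beta|\le d+1 .
\]
Divide $P$ into $c_d$ equal cubes $P'$ with $\operatorname{diam}(3P')<\ell(P)/16$. For $x\in P'$ we have $L(x,y)=0$ if $y\in3P'$. Otherwise $L(x,y)=\theta(x,y)\tau_{P'}(y)$, where
\[
\theta(x,y)=L(x,y)|y-x_{P'}|^{d-\alpha}.
\]
This function satisfies the hypothesis of Lemma \ref{lem:sep} on $2P'\times(\R^d\setminus3P')$. Consequently
\[
\|\chi_PS_R\chi_{R\setminus P}\|\le C\sum_{P'}\|U\cH_{P'}V\|_{p\to q}\le C\mathcal A .
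\]
The same argument in the variable $y$, with $\cH_{P'}^*$, gives $\|\chi_{R\setminus P}S_R\chi_P\|\le C\mathcal A$. By Lemma \ref{lem:half},
\[
\|S_R\|\le C\big(1-2^{\frac1q-\frac1p}\big)^{-1}\mathcal A .
\]

For fixed $t$ the cubes $R$ are disjoint. Since $p\le q$, the sum of the $S_R$ obeys the same bound. Summing over $t$, we obtain this bound for $UT_JV$, where $T_J$ has the kernel \eqref{eq:dec}. Finally let $f$ be bounded with compact support, so that $Vf\in L^1$ has compact support. For fixed $x$ and large $J$, the value $T_J(Vf)(x)$ is an average of truncated integrals at radii comparable to $2^{-J}$, against a fixed integrable density of total mass one. Hence $T_J(Vf)\to T(Vf)$ a.e., and Fatou's lemma completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:comm}}

The next lemma is the usual computation with reducing operators. It is also valid for $p=q$.

\begin{lem}\label{lem:rank}
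Let $A\in L^q$ and $B\in L^{p'}_{loc}$ be $n\times n$ matrix functions, and let $Sf=A\int Bf$. Then
\[
\|S\|_{p\to q}\le\Big(\int\Big(\int\|A(x)B(y)\|^qdx\Big)^{\frac{p'}q}dy\Big)^{\frac1{p'}}\le c_n\|S\|_{p\to q}.
\]
If instead $A\in L^q_{loc}$ and $B\in L^{p'}$, the same holds with the $L^{p'}$ norm in $y$ taken first.
\end{lem}

\begin{proof}
The first inequality follows from those of Minkowski and H\"older. By John's theorem there is a positive semidefinite matrix $\mathcal R$ with $|\mathcal Re|\le\|Ae\|_q\le c_n|\mathcal Re|$ for all $e\in\C^n$. Thus
\[
\|S\|_{p\to q}\ge\sup_{\|f\|_p=1}\Big|\int\mathcal RBf\Big|=\sup_{|e|=1}\|B^*\mathcal Re\|_{p'}.
\]
On the other hand, if $(e_j)$ is an orthonormal basis, then
\[
\Big(\int\|A(x)B(y)\|^qdx\Big)^{\frac1q}\le\sum_j\|A(\cdot)B(y)e_j\|_q\le c_n\|\mathcal RB(y)\|\le c_n\sum_j|B^*(y)\mathcal Re_j| .
\]
Taking $L^{p'}$ norms gives the second inequality. The last assertion follows by passing to the adjoint.
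\end{proof}

We now conjugate as in \cite{IPR}. Let $n=2^m$ and
\[
\Phi=\bigotimes_{i=1}^m\begin{pmatrix}1&b_i\\0&1\end{pmatrix},\qquad\text{so that}\qquad
\Phi(x)\Phi^{-1}(y)=\bigotimes_{i=1}^m\begin{pmatrix}1&b_i(x)-b_i(y)\\0&1\end{pmatrix}.
\]
The upper right entry of $\Phi T\Phi^{-1}$ is $T_{\mathbf b}$. Let $\Pi_1$ and $\Pi_n$ be the projections onto the first and last coordinates, and put $U=u\Pi_1\Phi$ and $V=v\Phi^{-1}\Pi_n$. Then $U\in L^q_{loc}$, $V\in L^{p'}_{loc}$ and $\|U(x)V(y)\|=k(x,y)$. The only nonzero entry of $UTV$ is $uT_{\mathbf b}v$. It remains to apply Theorem \ref{thm:two}, followed by Lemma \ref{lem:rank} for the pairs $(\chi_QU,\tau_QV)$ and $(\tau_QU,\chi_QV)$. \qed

\section{The reverse H\"older inequality and $A_{p,q}$ weights}\label{sec:RH}

The arguments of this section are of a familiar kind. We include them to make sure that no constant depends on $n$. We use two results of T. Hyt\"onen and C. P\'erez \cite{HP} on scalar weights. First, $1\le[w]_{A_\infty}\le c_d[w]_{A_r}$ for $1\le r<\infty$. Second, for every cube $Q$,
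\begin{equation}\label{eq:RH}
\langle w^r\rangle_Q^{1/r}\le2\langle w\rangle_Q\qquad\text{if}\quad1<r\le1+\frac1{2^{d+11}[w]_{A_\infty}} .
\end{equation}

\begin{prop}\label{prop:basic}
Let $1\le p\le q<\infty$ and $W\in A_{p,q}$. Then $(W)_q\le c_d[W]_{A_{p,q}}$. If $p>1$, then also
\[
[W^{-1}]_{A_{q',p'}}^{1/p'}=[W]_{A_{p,q}}^{1/q},\qquad(W^{-1})_{p'}\le c_d[W]_{A_{p,q}}^{p'/q}.
\]
\end{prop}

\begin{proof}
Testing \eqref{eq:def} on $F=\phi e$, with $\phi$ scalar, gives $[|We|^q]_{A_{1+q/p'}}\le[W]_{A_{p,q}}$. This proves the first claim. The adjoint of $f\mapsto\chi_QW\int_QW^{-1}f$ is $g\mapsto\chi_QW^{-1}\int_QWg$, which proves the identity. The last estimate is the first one applied to $W^{-1}$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $W\in A_{p,q}$ and $c=2^{-d-12}/q$. For every cube $Q$, every measurable $E\subseteq Q$ and every $e\in\C^n$,
\[
\|\chi_EWe\|_q\le2\Big(\frac{|E|}{|Q|}\Big)^{c/(W)_q}\|\chi_QWe\|_q .
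\]
\end{lem}

\begin{proof}
Let $w=|We|^q$ and $r=1+1/(2^{d+11}(W)_q)$. H\"older's inequality and \eqref{eq:RH} give $w(E)\le2(|E|/|Q|)^{1/r'}w(Q)$, and $r'\le2^{d+12}(W)_q$.
\end{proof}

We end the section with the conjugation method of \cite{CRW}, in the quantitative form of \cite{CPP}.

\begin{prop}\label{prop:conj}
Let $1<p\le q<\infty$ and let $T$ be a fractional integral or a Calder\'on--Zygmund operator. Suppose that $\|WTW^{-1}\|_{p\to q}\le C_0[W]_{A_{p,q}}^{\lambda}$ for some $\lambda\ge0$ and all $n\times n$ weights $W\in A_{p,q}$. Then, for all such $W$ and all $b\in BMO$,
\[
\|WT_b^mW^{-1}\|_{p\to q}\le c_{d,p,q,m,\lambda}\,C_0\|b\|_{BMO}^m[W]_{A_{p,q}}^{\lambda+m\max\{1,\frac{p'}q\}}.
\]
\end{prop}

\begin{proof}
Let $\|b\|_{BMO}=1$ and $\eps=c\,[W]_{A_{p,q}}^{-\max\{1,p'/q\}}$, with $c=c_{d,p,q}$ small. Let $t$ be real with $|t|\le\eps$, and let $w$ and $r$ be as in the preceding proof. By Proposition \ref{prop:basic} the number $|t|qr'$ is small. So \eqref{eq:RH} and the John--Nirenberg inequality give
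\[
\big\langle w\exp(tq(b-\langle b\rangle_Q))\big\rangle_Q\le2\langle w\rangle_Q\big\langle\exp(tqr'(b-\langle b\rangle_Q))\big\rangle_Q^{1/r'}\le C\langle w\rangle_Q .
\]
The same reasoning applies to $|W^{-1}e|^{p'}$. Thus $\widetilde W=\exp(t(b-\langle b\rangle_Q))W$ satisfies
\[
\|\chi_Q\widetilde We\|_q\le C\|\chi_QWe\|_q,\qquad\|\chi_Q\widetilde W^{-1}e\|_{p'}\le C\|\chi_QW^{-1}e\|_{p'}\qquad(e\in\C^n).
\]
By the bipolar theorem, the closure of $\{\int_QF:\|\chi_QWF\|_p\le1\}$ is
\[
\big\{\xi\in\C^n:|\langle\xi,e\rangle|\le\|\chi_QW^{-1}e\|_{p'}\text{ for all }e\big\}.
\]
Hence \eqref{eq:def} holds on $Q$ for $\widetilde W$, with constant $C[W]_{A_{p,q}}$. Constant factors in the weight do not affect \eqref{eq:def}, so $[\exp(tb)W]_{A_{p,q}}\le C[W]_{A_{p,q}}$.

Suppose that $b$ is bounded. Then $z\mapsto\exp(zb)WTW^{-1}\exp(-zb)$ is an entire operator valued function, and its norm depends only on $\operatorname{Re}z$. For $|z|\le\eps$ this norm is at most $CC_0[W]_{A_{p,q}}^\lambda$. The $m$-th derivative at $0$ is $WT_b^mW^{-1}$, and Cauchy's estimate gives the claim.

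In general let $b_N=\max\{-N,\min\{b,N\}\}$, so that $\|b_N\|_{BMO}\le2$. Let $h=W^{-1}f$ with $f$ bounded and compactly supported. Then $b_N^jh\to b^jh$ in $L^1$ for every $j$. By the weak type endpoint estimate for $T$, a subsequence of $T_{b_N}^mh$ converges to $T_b^mh$ a.e., and we apply Fatou's lemma.
\end{proof}

\section{Proofs of the $A_{p,q}$ estimates}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:frac}}

\subsubsection{Estimates \eqref{eq:main} and \eqref{eq:maincomm}}
Note that $\frac1q+\frac1{p'}=1-\frac\alpha d$. Fix a cube $Q$ and a bounded $f$ with compact support. For $k\ge1$ put
\[
Q_k=3^kQ,\qquad f_k=f\chi_{Q_{k+1}\setminus Q_k},\qquad\xi_k=\int\tau_QW^{-1}f_k\in\C^n .
\]
On the support of $f_k$ we have $\tau_Q\le C|Q_{k+1}|^{\frac\alpha d-1}$. So \eqref{eq:def} yields
\[
\|\chi_{Q_{k+1}}W\xi_k\|_q\le C[W]_{A_{p,q}}^{1/q}\|f_k\|_p .
\]
We apply Lemma \ref{lem:decay} to the fixed vector $\xi_k$ and the subset $Q$ of $Q_{k+1}$. H\"older's inequality then gives
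\[
\|W\cH_QW^{-1}f\|_q\le\sum_k\|\chi_QW\xi_k\|_q\le C[W]_{A_{p,q}}^{\frac1q}\sum_k3^{-ck/(W)_q}\|f_k\|_p
\le C[W]_{A_{p,q}}^{\frac1q}(W)_q^{\frac1{p'}}\|f\|_p .
\]
The adjoint of $W\cH_Q^*W^{-1}$ is $W^{-1}\cH_QW$, acting from $L^{q'}$ to $L^{p'}$. By the estimate just proved and Proposition \ref{prop:basic}, its norm is at most $C[W]_{A_{p,q}}^{1/q}(W^{-1})_{p'}^{1/q}$.

Theorem \ref{thm:two} now gives the first inequality in \eqref{eq:main}. The second follows from Proposition \ref{prop:basic}, since $\frac1q+\frac{p'}{q^2}=(1-\frac\alpha d)\frac{p'}q$. Proposition \ref{prop:conj} then gives \eqref{eq:maincomm}.

\subsubsection{Sharpness}
Scalar power weights suffice, as in \cite{LMPT,CM,AMR}. For $0<\eps<\frac12$ let
\begin{equation}\label{eq:power}
w(x)=|x|^{(\eps-1)d/q},\qquad[w]_{A_{p,q}}\simeq\eps^{-1},
\end{equation}
and let $b=\log|x|$ and $Q=[-1,1]^d$. If $|x|<1$ and $y\notin3Q$, then $|b(x)-b(y)|\ge\log\frac1{|x|}$. By Theorem \ref{thm:comm}, for every $m\ge0$,
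\[
\begin{split}
\|w(I_\alpha)_b^mw^{-1}\|_{p\to q}
&\gtrsim\Big(\int_{|x|<1}\Big(\log\frac1{|x|}\Big)^{mq}|x|^{(\eps-1)d}dx\Big)^{\frac1q}
\Big(\int_{\R^d\setminus3Q}|y|^{-d-\eps dp'/q}dy\Big)^{\frac1{p'}}\\
&\simeq\eps^{-(m+1-\frac\alpha d)}.
\end{split}
\]
This proves sharpness when $p'\le q$. The case $p'>q$ follows by duality and Proposition \ref{prop:basic}. \qed

\subsection{Proof of Theorem \ref{thm:sob}}

The term $(W^{-1})_{p'}^{1/q}$ in \eqref{eq:main} comes from data concentrated in a small cube and acting far from it. A function can be recovered from its gradient along routes that avoid such a cube, and this removes that term. We organize the routes by the heavy path decomposition of a tree \cite{ST}.

\subsubsection{A representation of $f$}
Let $f\ne0$ and $d\nu=(\sum_j|W\partial_jf|)^pdx$, normalized so that $\nu(\R^d)=1$. Choose a cube $Q_0$ such that $f$ is supported in the interior of one of its children. For every dyadic subcube $Q$ of $Q_0$ choose a child $Q^+$ of largest $\nu$-measure and a different child $Q^-$. Put
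\[
m_Q=\langle f\rangle_{Q^-},\qquad\Delta_Q=\sum_{P\text{ child of }Q}(m_P-m_Q)\chi_P,\qquad G_Q=Q\setminus(Q^+)^+ .
\]
Since $m_{Q_0}=0$ and $f$ is continuous, telescoping gives $f=\sum_Q\Delta_Q$ pointwise.

The set $G_Q$ consists of $4^d-1$ grandchildren of $Q$. As $d\ge2$, any two of them are joined inside $G_Q$ by a chain of at most $4^d$ grandchildren, in which consecutive cubes share a face. For two such cubes $S$ and $S'=S+\ell e_j$, of side $\ell$,
\[
\langle f\rangle_{S'}-\langle f\rangle_S=\int\psi\,\partial_jf,\qquad\psi=\frac1{|S|}\int_0^\ell\chi_{S+te_j}\,dt\le\ell^{1-d}\chi_{S\cup S'} .
\]
The set $G_Q$ contains $Q^-$, and it contains $P^-$ for every child $P$ of $Q$. Therefore $m_P-m_Q=\sum_j\int\psi_j\partial_jf$, with scalar functions $|\psi_j|\le c_d\ell(Q)^{1-d}\chi_{G_Q}$. Since $|Q|^{\frac1q+\frac1{p'}}=\ell(Q)^{d-1}$, it follows from \eqref{eq:def} that
\[
\|\chi_QW(m_P-m_Q)\|_q\le C[W]_{A_{p,q}}^{1/q}\nu(G_Q)^{1/p}.
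\]
By Lemma \ref{lem:decay}, if $S$ is a dyadic cube $k\ge0$ generations below $Q$, then
\begin{equation}\label{eq:Delta}
\|\chi_SW\Delta_Q\|_q\le C2^{-ck/(W)_q}[W]_{A_{p,q}}^{1/q}\nu(G_Q)^{1/p}.
\end{equation}

\subsubsection{The estimate along one path}
Call a dyadic cube $R\subseteq Q_0$ a top if it is not of the form $Q^+$. For a top $R$ put $R_0=R$ and $R_{k+1}=R_k^+$. Every dyadic subcube of $Q_0$ belongs to exactly one of these paths. Let $F_R=\sum_k|W\Delta_{R_k}|$ and $N=\lceil(W)_q\rceil$, and put
\[
s_i=\sum_{iN\le k<(i+1)N}\nu(G_{R_k})^{1/p},\qquad i\ge0 .
\]
Each point lies in at most two of the sets $G_{R_k}=R_k\setminus R_{k+2}$. By H\"older's inequality,
\[
\|(s_i)\|_{\ell^q}\le\|(s_i)\|_{\ell^p}\le N^{1/p'}(2\nu(R))^{1/p}.
\]
The sets $E_i=R_{iN}\setminus R_{(i+1)N}$ partition $R$ up to a null set. On $E_i$ only the terms with $k<(i+1)N$ contribute to $F_R$. We apply \eqref{eq:Delta} to $Q=R_k$, with $S=R_{iN}$ if $k<iN$ and with $S=R_k$ otherwise. This gives
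\[
\|\chi_{E_i}F_R\|_q\le C[W]_{A_{p,q}}^{1/q}\sum_{l\le i}2^{-c(i-l)}s_l .
\]
By Young's inequality on $\ell^q$,
\begin{equation}\label{eq:path}
\|F_R\|_q\le C[W]_{A_{p,q}}^{1/q}(W)_q^{1/p'}\nu(R)^{1/p}.
\end{equation}

\subsubsection{Summing over the paths}
Let $\mathcal T_i$ be the family of tops that are strictly contained in exactly $i$ tops. Its members are pairwise disjoint. A top other than $Q_0$ carries at most half the measure of its parent, so $\nu(R)\le2^{-i}$ for $R\in\mathcal T_i$. Consequently
\[
\Big(\sum_{R\in\mathcal T_i}\nu(R)^{\frac qp}\Big)^{\frac1q}\le2^{-i(\frac1p-\frac1q)}=2^{-i/d}.
\]
Since $F_R$ is supported in $R$, we conclude from \eqref{eq:path} that
\[
\|Wf\|_q\le\sum_{i\ge0}\Big\|\sum_{R\in\mathcal T_i}F_R\Big\|_q\le C[W]_{A_{p,q}}^{1/q}(W)_q^{1/p'}.
\]
This is the first estimate of the theorem. The second follows from Proposition \ref{prop:basic}.

For sharpness take $w$ as in \eqref{eq:power} and $f(x)=\phi(\eps\log|x|)$, where $\phi$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then $\|wf\|_q\gtrsim\eps^{-1/q}$. Since $p+\frac{dp}q=d$, we also have $\|w\nabla f\|_p\lesssim\eps^{1/p'}$. The quotient is at least $c\,\eps^{-(1-\frac1d)}$. \qed

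\subsection{Proof of Theorem \ref{thm:diag}}

For $m=0$ the upper bound is \cite[Corollary 1.16]{CIM}. Proposition \ref{prop:conj} extends it to all $m$.

For the lower bound note that $p\gamma=p+p'-1+m\max\{p,p'\}$. It is enough to find, for each large $\Lambda$, a weight $W$ and a symbol $b$ with
\begin{equation}\label{eq:goal}
[W]_{A_{p,p}}^{1/p}\lesssim\Lambda,\qquad\|b\|_{BMO}\lesssim1,\qquad\|WH_b^mW^{-1}\|_{p\to p}\gtrsim\Lambda^{p+p'-1+m\max\{p,p'\}} .
\end{equation}
By duality and Proposition \ref{prop:basic}, this statement is invariant under $(p,W)\mapsto(p',W^{-1})$. So we assume $p\ge2$. Implicit constants depend only on $p$ and $m$.

We build the weight from the matrix $\Phi$, with a monotone function in the corner. The commutator of such a function with $H$ has a nonnegative kernel. Our function is attached to a Cantor set; such sets also appear in the examples of \cite{BYY} for $m=0$.

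\subsubsection{The weight}
Let $\eps=\Lambda^{-p}$ and $\delta=\Lambda^{-p'}$, so that $\eps\le\delta\le\frac14$ for large $\Lambda$. Put
\[
\kappa=\frac\eps p+\frac\delta{p'},\qquad s=\frac{1-\kappa}2,\qquad r=2^{-1/s}\in\Big[\frac18,\frac14\Big].
\]
Let $E\subset[0,1]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $r^k$. Let $\beta:\R\to[0,1]$ be its Cantor function. It is nondecreasing and constant on each component of $\R\setminus E$, and it increases by $2^{-k}$ on each interval of generation $k$. In particular $|\beta(x)-\beta(y)|\lesssim|x-y|^s$. Define
\[
\rho=\min\{1,\operatorname{dist}(\cdot,E)\},\qquad u=\rho^{\frac{s-1+\eps}p},\qquad v=\rho^{\frac{s-1+\delta}{p'}},\qquad b=\log\frac1\rho,
\]
and
\[
\Psi=\begin{pmatrix}u&0\\0&\Lambda v^{-1}\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad W=(\Psi^*\Psi)^{1/2}.
\]
The matrices $\Psi$ and $W$ differ by a unitary factor on the left, so all norms may be computed with $\Psi$. We have
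\begin{equation}\label{eq:Psi}
\Psi(x)\Psi^{-1}(y)=\begin{pmatrix}u(x)/u(y)&\Lambda^{-1}u(x)\big(\beta(x)-\beta(y)\big)v(y)\\0&v(y)/v(x)\end{pmatrix}.
\end{equation}

Let $I$ be an interval. If $\operatorname{dist}(I,E)>|I|$, then $\beta$ is constant on $I$ and $\rho$ varies there by a factor of at most $2$. So \eqref{eq:Psi} is bounded on $I\times I$, and $b$ has bounded oscillation on $I$.

Otherwise let $\ell=\min\{1,|I|\}$. Then $\rho\le2\ell$ on $I$, and the oscillation of $\beta$ on $I$ is at most $C\ell^s$. For $t\le\ell$ the set $\{x\in I:\rho(x)<t\}$ is covered by $C(\ell/t)^s$ intervals of length $Ct$, so its measure is at most $C|I|(t/\ell)^{1-s}$. Summing over $t=2^{-j}\ell$ we obtain
\[
\langle u^p\rangle_I^{\frac1p}\lesssim\Lambda\,\ell^{\frac{s-1+\eps}p},\qquad
\langle v^{p'}\rangle_I^{\frac1{p'}}\lesssim\Lambda\,\ell^{\frac{s-1+\delta}{p'}},\qquad
\Big\langle\Big|b-\log\frac1\ell\Big|\Big\rangle_I\lesssim1 .
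\]
On $I$ we also have $u^{-1}\lesssim\ell^{\frac{1-s-\eps}p}$ and $v^{-1}\lesssim\ell^{\frac{1-s-\delta}{p'}}$. Take the $L^p$ average in $x$ and the $L^{p'}$ average in $y$ of the entries of \eqref{eq:Psi}. The diagonal entries give at most $C\Lambda$. The corner gives at most $C\Lambda\,\ell^{2s-1+\kappa}=C\Lambda$. Together with Lemma \ref{lem:rank}, these estimates prove the first two assertions of \eqref{eq:goal}.

\subsubsection{The lower bound}
Let $G_l$ be the union of the middle thirds of the $2^l$ gaps removed from the intervals of generation $l$. Then
\[
\frac{r^l}6\le\rho\le\frac{r^l}2\quad\text{on }G_l,\qquad|G_l|\simeq(2r)^l=r^{(1-s)l}.
\]
Each interval of generation $k\le l$ contains the fraction $2^{-k}$ of $G_l$. Let $N=\lceil1/\eps\rceil$ and
\[
f=\sum_{l=0}^{2N}|G_l|^{-\frac1p}\chi_{G_l},\qquad g=\sum_{l=3N}^{4N}|G_l|^{-\frac1{p'}}\chi_{G_l}.
\]
Then $\|f\|_p\|g\|_{p'}\simeq N$, and the two supports are a positive distance apart. Whenever $g(x)f(y)\ne0$ we have $b(x)-b(y)\ge N\log4-\log3\ge N$. We test the upper right entry of $\Psi H_b^m\Psi^{-1}$ on $f$ and $g$. Since $\beta$ is nondecreasing, this gives
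\begin{equation}\label{eq:test}
\|WH_b^mW^{-1}\|_{p\to p}\gtrsim\frac{N^{m-1}}\Lambda\iint\frac{\beta(x)-\beta(y)}{x-y}\,u(x)g(x)\,v(y)f(y)\,dx\,dy,
\end{equation}
with a nonnegative integrand.

Let $I$ be an interval of generation $k\le N-2$. Let $I_-$ and $I_+$ be the leftmost and rightmost intervals of generation $k+2$ inside it. The rectangles $I_+\times I_-$ are pairwise disjoint. Since $r^{-1}=4r^{-\kappa}$, on $I_+\times I_-$ we have
\[
\frac{\beta(x)-\beta(y)}{x-y}\ge2^{-k-1}r^{-k}=2^{k-1}r^{-\kappa k}.
\]
Using $N\simeq1/\eps$ and $N\ge1/\delta$, we also find
\[
\int_{I_+}ug\gtrsim2^{-k}\sum_{l=3N}^{4N}r^{l\eps/p}\gtrsim2^{-k}N,\qquad
\int_{I_-}vf\gtrsim2^{-k}\sum_{l=k+2}^{2N}r^{l\delta/p'}\gtrsim2^{-k}\delta^{-1}r^{k\delta/p'}.
\]
As $\kappa\ge\delta/p'$, each rectangle contributes at least $c2^{-k}N/\delta$ to the integral in \eqref{eq:test}. There are $2^k$ rectangles for each of the $N-1$ values of $k$. Hence
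\[
\|WH_b^mW^{-1}\|_{p\to p}\gtrsim\frac{N^{m+1}}{\Lambda\delta}\ge\Lambda^{(m+1)p+p'-1},
\]
which is the last assertion of \eqref{eq:goal}. \qed

\begin{rem}
The bounds for $\cH_Q$ and $\cH_Q^*$ in the proof of Theorem \ref{thm:frac} remain valid when $\alpha=0$ and $p=q$, where they give the power $\max\{1,\frac1{p-1}\}$. The example above with $m=0$ therefore shows that Theorem \ref{thm:two} does not extend to $p=q$.
\end{rem}

\end{document}
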